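\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BT}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}
\title{On periodic solutions for the interaction of an undamped elastic body with a Navier--Stokes liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linearly elastic body without damping, anchored in a viscous incompressible liquid that fills the rest of $\BR^3$. The interface moves with the body. For every smooth shape and almost every frequency, we prove that small regular time-periodic forces produce a time-periodic strong solution. The exceptional frequencies cannot be dispensed with: for certain bodies there is a dense $G_\delta$ set of frequencies at which arbitrarily small smooth forces admit no periodic solution of any size. The existence proof separates the stationary part from the oscillatory part and builds the latter from resolvent problems at the multiples of the frequency. These problems have small divisors. An energy estimate in which the body does not appear prevents the small divisors from causing a loss of derivatives in the nonlinear iteration.
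\end{abstract}

\section{Introduction}\label{sec:1}

An undamped elastic body can resonate under a periodic force. If it is immersed in a viscous liquid, it loses energy, but only through its surface. Whether dissipation of this kind guarantees a periodic response is the resonance problem for hyperbolic--parabolic systems, raised by Galdi, Mohebbi, Zakerzadeh and Zunino \cite{GMZZ}. We study it for the Navier--Stokes equations coupled to the Lam\'e system across a moving interface.

The initial value problem for this model is locally well posed \cite{CS,RV}, and small global solutions have been constructed for versions with added damping \cite{IKLT}. Periodic solutions are known when the structure is a damped beam \cite{Ca}, an elastic plate \cite{MS}, a rigid body on springs \cite{BG}, or a solid with viscoelastic damping \cite{MR}. For an undamped solid of full dimension, the closest work is that of Mosn\'y, Muha, Schwarzacher and Webster \cite{MMSW}. They treat the linear heat--wave system with a fixed interface, under geometric conditions on the wave domain and with a loss of derivatives. To our knowledge, the nonlinear problem with a moving interface has been open. The Poincar\'e operator is of little help here, because even the linear heat--wave system has no uniform decay rate \cite{ZZ}.

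We follow instead the approach that Eiter, Kyed and Shibata \cite{EKS} developed for one-phase and two-phase flows. They treat the time average separately and assemble the oscillatory part from resolvent problems, with one argument for high frequencies and another for the finitely many low ones. For us, the advantage is that the resolvent is needed only at the points $ik\omega$, $k\in\mathbb Z$. For almost every $\omega$, these points stay polynomially far from the eigenfrequencies of the clamped body, whatever its shape.

\subsection{Existence of periodic motions}

Let $\Omega_s\subset\BR^3$ be a bounded domain with $C^\infty$ boundary, the reference configuration of the body. Let $\Omega$ be the unbounded component of $\BR^3\setminus\overline{\Omega_s}$, let $\Gamma=\pd\Omega$, and let $n$ be the unit normal on $\Gamma$ pointing into $\Omega$. On $\Gamma_0=\pd\Omega_s\setminus\Gamma$ the body is attached to fixed rigid inclusions. With $D(u)=\nabla u+{}^\top\nabla u$, we set
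$$T(u,p)=\mu D(u)-pI,\qquad \Sigma(\eta)=\mu_sD(\eta)+\lambda_s(\dv\eta)I,\qquad \CL\eta=-\dv\Sigma(\eta)+\kappa\eta .$$
Here $\mu>0$, $\mu_s>0$, $2\mu_s+3\lambda_s>0$, and $\kappa\ge0$ is the stiffness of an elastic support. We assume that the body is anchored:
\begin{equation}\label{anchor}
\Gamma_0\neq\emptyset\quad\text{or}\quad\kappa>0 .
\end{equation}
Let $\eta$ be the displacement of the body, $\rho>0$ its constant density, and $X(y,t)=y+\eta(y,t)$. The liquid has unit density and occupies the exterior $\Omega_t$ of $X(\Gamma,t)$. Its velocity $u$ and pressure $p$ are coupled to $\eta$ by
\begin{equation}\label{fsi}\left\{\begin{aligned}
&\pd_tu+u\cdot\nabla u-\dv T(u,p)=f,\quad \dv u=0&&\text{in }\Omega_t,\\
&\rho\pd_t^2\eta+\CL\eta=g&&\text{in }\Omega_s,\\
&u\circ X=\pd_t\eta,\quad (T(u,p)\circ X)(\cof\nabla X)n=\Sigma(\eta)n&&\text{on }\Gamma,\\
&\eta=0&&\text{on }\Gamma_0,\\
&(u,p)\to0&&\text{as }|x|\to\infty .
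\end{aligned}\right.\end{equation}
The vector $(\cof\nabla X)n$ depends only on $X|_\Gamma$. The forces have period $2\pi/\omega$, and we look for solutions with the same period. Thus $t\in\BT=\BR/(2\pi/\omega)\mathbb Z$, and we write $H^j(Z)=H^j(\BT;Z)$.

Let $\rho\nu_1^2\le\rho\nu_2^2\le\cdots$, with $\nu_j>0$, be the eigenvalues of $\CL$ with Dirichlet conditions on all of $\pd\Omega_s$. We call $\omega>0$ \emph{nonresonant} if there is $c>0$ such that
\begin{equation}\label{dio}
|k\omega-\nu_j|\ge ck^{-4}\qquad\text{for all integers }j,k\ge1 .
\end{equation}

\begin{thm}\label{thm:1}
Assume \eqref{anchor}. Almost every $\omega>0$ is nonresonant. Let $\omega$ be nonresonant and let $\overline{\Omega_s}\subset B_R$. Then there are $\epsilon_0,C>0$ with the following property. If $f\in C^{19}(\BR^3\times\BT)$ vanishes for $|x|\ge R$, $g\in H^{24}(H^1(\Omega_s))$, and
$$\vartheta:=\|f\|_{C^{19}}+\|g\|_{H^{24}(H^1)}\le\epsilon_0,$$
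then \eqref{fsi} has a $2\pi/\omega$-periodic strong solution. The map $X(\cdot,t)$ extends to a bi-Lipschitz map of $\BR^3$ with $X(\Omega,t)=\Omega_t$, and $v=u\circ X$ and $q=p\circ X$ satisfy
$$\|\eta\|_{H^{10}(H^3(\Omega_s))}+\|(v,q)\|_{H^{10}(L^6(\Omega))}+\|\nabla v\|_{H^{10}(H^2(\Omega))}+\|\nabla q\|_{H^{10}(H^1(\Omega))}\le C\vartheta .$$
\end{thm}

The solution is locally unique; see Theorem \ref{thm:fixed}. We have not tried to minimize the orders of differentiability.

\subsection{Resonance}

Let $r=(x_1^2+x_2^2)^{1/2}$ and $\CO=\{x\in B_1\mid r>4/5\}$. We consider bodies such that
\begin{equation}\label{ring}
\CO\subset\Omega_s,\qquad \pd\CO\cap\pd B_1\subset\Gamma_0 .
\end{equation}
An example is $B_3$ with a rigid ring removed, the inner face of the ring being a zone of the unit sphere.

\begin{thm}\label{thm:2}
Assume \eqref{ring}. There is a dense $G_\delta$ set of frequencies $\omega>0$ for each of which there exists $g_0\in C^\infty(\overline{\Omega_s}\times\BT)$ with the following property. For every $\epsilon\ne0$ and every $f$, problem \eqref{fsi} with $g=\epsilon g_0$ has no $2\pi/\omega$-periodic solution with $\eta\in L^2(H^1(\Omega_s))$.
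\end{thm}

For these bodies, resonance under small smooth forces therefore occurs on a set of frequencies that is both null and residual.

\begin{remark}
The elasticity law is linear, which makes \eqref{dio} independent of the solution. We also use that the liquid is unbounded, in the pressure estimate \eqref{res:a}. In a closed container that argument does not control the spatial mean of the pressure, and we make no claim about that case.
\end{remark}

{\bf Method.} We work with $L^2$ in time, so Parseval's identity takes the place of the $\mathcal R$-bounds and the transference theorem of \cite{EKS}. The linearized problem loses time derivatives, and we cannot treat all variable coefficients as perturbations. We keep them in the inertial term, the pressure term and the constraint. An energy identity then bounds the highest time derivatives of the liquid velocity without loss, because the body does no work over a period. The small divisors enter only in the estimate of higher space derivatives, which is needed for only about half of the time derivatives.

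Several ingredients come from elsewhere. Excluding a null set of frequencies goes back to \cite{BD}; see \cite{LSW} for a version in scattering theory. Time-differentiated energy estimates were used for the initial value problem in \cite{CS}. The space $L^{3,\infty}$ for steady exterior flows is taken from \cite{KY}, and contraction in a weaker norm from \cite{Ka}. Theorem \ref{thm:2} rests on the classical whispering gallery modes.

{\bf Further notation.} The torus $\BT$ carries the normalized measure. We write $w=\sum_kw_ke^{ik\omega t}$, and call $w_S=w_0$ the stationary part and $w_\perp=w-w_S$ the oscillatory part. The projection onto $|k|\le K$ is $\Pi_K$. We use $(\nabla v)_{ij}=\pd_jv_i$ and $A:M=\sum A_{ij}M_{ij}$, and take divergences of matrices by rows. The form
$$a(\eta,\psi)=(\Sigma(\eta),\nabla\psi)_{\Omega_s}+\kappa(\eta,\psi)_{\Omega_s}$$
is coercive on $\{\eta\in H^1(\Omega_s)\mid \eta|_{\Gamma_0}=0\}$ by \eqref{anchor} and Korn's inequality.

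Let $\Omega'=\Omega\cap B_{2R}$. Fix $\chi\in C^\infty(\BR^3)$ with $\chi=0$ near $\overline{B_R}$ and $\chi=1$ for $|x|\ge3R/2$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. If $w\in L^6(\Omega)$ and $\nabla w\in L^2(\Omega)$, then
\begin{equation}\label{korn}
\|w\|_6+\|w\|_{H^1(\Omega')}\le C\|\nabla w\|_2,\qquad\text{and, for vector fields,}\quad \|\nabla w\|_2\le C\|D(w)\|_2 .
\end{equation}
These follow from the inequalities on $\BR^3$ by extending $w$ across $\Gamma$ modulo a constant or a rigid motion, respectively. Constants may depend on the body, the material constants, $\omega$ and $R$. They do not depend on $k$ or $K$ unless indicated.

\section{Linearization principle}\label{sec:2}

\subsection{The Dirichlet problem for the body}

\begin{lem}\label{lem:solid}
Almost every $\omega>0$ is nonresonant. If $\omega$ is nonresonant and $k\ne0$, the problem
$$(\CL-\rho k^2\omega^2)\eta=g\ \text{ in }\Omega_s,\qquad \eta=\zeta\ \text{ on }\Gamma,\qquad\eta=0\ \text{ on }\Gamma_0$$
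has a unique solution, and
\begin{align}
\|\eta\|_{H^1}&\le C\bigl(k^4\|g\|_{L^2}+k^6\|\zeta\|_{H^{1/2}(\Gamma)}\bigr),\label{sol:1}\\
\|\eta\|_{H^3}&\le C\bigl(\|g\|_{H^1}+k^2\|\eta\|_{H^1}+\|\zeta\|_{H^{5/2}(\Gamma)}\bigr).\label{sol:2}
\end{align}
For $g=0$, the operator $\Lambda_k\zeta=\Sigma(\eta)n$ is bounded from $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$, and $\langle\Lambda_k\zeta,\zeta\rangle$ is real.
\end{lem}

\begin{proof}
The min-max principle gives $\nu_j\ge cj^{1/3}$. Fix $L>0$. For given $k\ge1$, the set of $\omega\in(0,L)$ with $|k\omega-\nu_j|<k^{-4}$ for some $j$ has measure at most $C_Lk^3\cdot k^{-5}$. By the Borel--Cantelli lemma, almost every $\omega$ lies in only finitely many of these sets. Any such $\omega$ outside the countable set $\{\nu_j/k\}$ satisfies \eqref{dio}.

Let $\eta^0$ solve $\CL\eta^0=0$ with the given boundary values. Then $\eta-\eta^0$ has zero boundary values and right-hand side $g+\rho k^2\omega^2\eta^0$. Expand it in eigenfunctions. Since $\nu_j/|\nu_j^2-k^2\omega^2|\le Ck^4$, we obtain \eqref{sol:1}. Estimate \eqref{sol:2} is elliptic regularity for $\CL$. Finally, $\langle\Lambda_k\zeta,\zeta\rangle=a(\eta,\eta)-\rho k^2\omega^2\|\eta\|_{L^2}^2$.
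\end{proof}

Until the proof of Theorem \ref{thm:2}, $\omega$ is nonresonant. Lemma \ref{lem:solid} and the static problem for $k=0$ give a periodic solution $\eta^g$ of $\rho\pd_t^2\eta^g+\CL\eta^g=g$ that vanishes on $\pd\Omega_s$. With $h^g=\Sigma(\eta^g)n$, it satisfies
\begin{equation}\label{etag}
\|\eta^g\|_{H^{18}(H^3)}+\|h^g\|_{H^{18}(H^{3/2}(\Gamma))}\le C\|g\|_{H^{24}(H^1)} .
\end{equation}
In the rest of the existence proof, the displacement is written as $\eta^g+\eta$.

\subsection{The problem in a fixed domain}

Fix a linear extension operator $E$ from $\Gamma$ to $\Omega$ that is bounded from $H^{1/2}$ to $H^1$ and from $H^{5/2}$ to $H^3$, and whose values are supported in a fixed compact subset of $B_R$. In $\Omega$ we set
\begin{equation}\label{geom}
\xi=E(\eta|_\Gamma),\qquad X=y+\xi,\qquad J=\det\nabla X,\qquad A=\cof\nabla X .
\end{equation}
The unknown is $U=(v,q,\eta)$, where $v=u\circ X$ and $q=p\circ X$. Consider the system
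\begin{equation}\label{lin}\left\{\begin{aligned}
&J\pd_tv-\dv(\mu D(v)-qA+F)=b,\quad A:\nabla v=G&&\text{in }\Omega\times\BT,\\
&\rho\pd_t^2\eta+\CL\eta=0&&\text{in }\Omega_s\times\BT,\\
&v=\pd_t\eta,\quad(\mu D(v)-qA+F)n=\Sigma(\eta)n+h&&\text{on }\Gamma\times\BT,\\
&\eta=0&&\text{on }\Gamma_0\times\BT,
\end{aligned}\right.\end{equation}
with data $Y=(F,b,G,h)$. We show in Section \ref{sec:3} that \eqref{fsi} becomes \eqref{lin} with the coefficients \eqref{geom} and the data
\begin{equation}\label{data}
Y(U)=(F(U),b(U),0,h^g),
\end{equation}
where $F(U)$ and $b(U)$ are given in \eqref{Fb}.

For $10\le j\le19$, let
$$\CA^j=H^j(L^2(\Omega))\cap H^{10}(H^2(\Omega)).$$
For $\ell=17,18$, let $\CX^\ell$ be the space of triples $U$ such that $q\in L^2(L^6(\Omega))$, $v=\pd_t\eta$ on $\Gamma$, $\eta=0$ on $\Gamma_0$, and the norm
\begin{align*}
\|U\|_\ell={}&\|\nabla v\|_{\CA^\ell}+\|v_\perp\|_{H^\ell(L^2(\Omega))}+\|v_S\|_{L^{3,\infty}(\Omega)}\\
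&+\|q\|_{H^{\ell-1}(L^2(\Omega'))}+\|\nabla q\|_{H^{10}(H^1(\Omega))}+\|\eta\|_{H^{10}(H^3(\Omega_s))}
\end{align*}
is finite. For $\ell=16,17,18$, let $\CY^\ell$ be the space of data such that $b=0$ outside $B_{2R}$, $G=0$ outside $B_R$, and the norm
$$\|Y\|_{\CY^\ell}=\|F\|_{\CA^\ell}+\|F_S\|_{L^{3/2,\infty}}+\|b\|_{H^\ell(L^2)\cap H^{10}(H^1)}+\|G\|_{\CA^{\ell+1}}+\|h\|_{H^\ell(H^{3/2}(\Gamma))}$$
is finite.

\begin{thm}\label{thm:fixed}
There are $\epsilon,\epsilon_0,C>0$ such that, if $\vartheta\le\epsilon_0$, problem \eqref{lin} with \eqref{geom} and \eqref{data} has exactly one solution $U\in\CX^{18}$ with $\|U\|_{18}\le\epsilon$. It satisfies $\|U\|_{18}\le C\vartheta$.
\end{thm}

{\bf Proof of Theorem \ref{thm:1}.} The first assertion is part of Lemma \ref{lem:solid}. Take $U$ from Theorem \ref{thm:fixed}. Define $X-y$ to be $\xi$ in $\Omega$, $\eta^g+\eta$ in $\Omega_s$, and $0$ in the inclusions. This function is continuous on $\BR^3$. Since $H^3\subset W^{1,\infty}$, its Lipschitz constant is at most $C\vartheta$. For small $\epsilon_0$, the map $X(\cdot,t)$ is therefore bi-Lipschitz from $\BR^3$ onto itself.

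By Section \ref{sec:3}, $u=v\circ X^{-1}$, $p=q\circ X^{-1}$ and $\eta^g+\eta$ satisfy the equations and boundary conditions in \eqref{fsi}. The stated estimate follows from \eqref{korn} and \eqref{etag}. It implies $(v,q)\in C(\BT;W^{1,6}(\Omega))$, so $u$ and $p$ tend to zero uniformly at infinity. \qed

\section{Derivation of nonlinear terms}\label{sec:3}

We have $(\nabla X)^{-1}=J^{-1}\,{}^\top\! A$ and $\dv A=0$. The chain rule gives
\begin{gather*}
(\nabla u)\circ X=J^{-1}\nabla v\,{}^\top\! A,\qquad J(\dv u)\circ X=A:\nabla v,\\
J(\pd_tu+u\cdot\nabla u)\circ X=J\pd_tv+\nabla v\,{}^\top\! A\,(v-\pd_t\xi),\\
J(\dv T(u,p))\circ X=\dv\bigl((T(u,p)\circ X)A\bigr),\\
(T(u,p)\circ X)A=\mu J^{-1}(\nabla v\,{}^\top\! A+A\,{}^\top\nabla v)A-qA .
\end{gather*}
On the support of $\chi$ we have $A=I$ and $\dv v=0$. Hence
$$\nabla v\,{}^\top\! A\,v=\dv(\chi\, v\otimes v)-(v\cdot\nabla\chi)v+(1-\chi)\nabla v\,{}^\top\! A\,v .$$
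Since $\chi=0$ on $\Gamma$, we arrive at \eqref{lin} and \eqref{data} with
\begin{equation}\label{Fb}\begin{aligned}
F(U)&=\mu\bigl\{J^{-1}(\nabla v\,{}^\top\! A+A\,{}^\top\nabla v)A-D(v)\bigr\}-\chi\,v\otimes v,\\
b(U)&=J\,f\circ X+\nabla v\,{}^\top\! A\,\pd_t\xi-(1-\chi)\nabla v\,{}^\top\! A\,v+(v\cdot\nabla\chi)v .
\end{aligned}\end{equation}

All products will be estimated by one rule. If $\alpha\in\CA^{i'}$, $\beta\in\CA^{j'}$, $i\le i'$, $j\le j'$ and $i+j\le19$, then
\begin{equation}\label{prod}
\|\pd_t^i\alpha\,\pd_t^j\beta\|_{L^2(L^2)}\le C\|\alpha\|_{\CA^{i'}}\|\beta\|_{\CA^{j'}} .
\end{equation}
Indeed, one of $i,j$ is at most $9$, and the corresponding factor lies in $H^1(H^2)\subset L^\infty$. Since $H^{10}(H^2)$ is an algebra, so is each $\CA^j$. The same statements hold on $\Omega'$.

The kinematic condition gives $\pd_t\xi=E(v|_\Gamma)$. Thus the geometry has one more time derivative than the velocity:
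\begin{equation}\label{xi}
\|(\xi,\nabla\xi)\|_{\CA^{\ell+1}}+\|\pd_t\xi\|_{\CA^\ell}+\|\xi\|_{H^{11}(H^3)}\le C\|U\|_\ell\qquad(\ell=17,18).
\end{equation}

\section{On periodic solutions of the linearized equations}\label{sec:4}

In this section $A$ and $J$ are given functions, not necessarily related by \eqref{geom}. We assume that $A=I$ and $J=1$ outside $B_R$, and that
\begin{equation}\label{delta}
\|A-I\|_{\CA^{19}}+\|J-1\|_{\CA^{19}}\le\delta .
\end{equation}

\begin{thm}\label{thm:lin}
There are $\delta,C>0$ such that the following hold under \eqref{delta}.
\begin{itemize}
\item[\rm(1)] For every $Y\in\CY^{18}$, problem \eqref{lin} has a unique solution $U\in\CX^{18}$, and $\|U\|_{18}\le C\|Y\|_{\CY^{18}}$.
\item[\rm(2)] If $U\in\CX^{18}$ solves \eqref{lin} with $Y\in\CY^{17}$, then $\|U\|_{17}\le C\|Y\|_{\CY^{17}}$.
\end{itemize}
\end{thm}

\subsection{On the resolvent problem}

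For $A=I$ and $J=1$, the $k$-th Fourier coefficient of \eqref{lin} satisfies
\begin{equation}\label{res}\left\{\begin{aligned}
&ik\omega v-\dv(T(v,q)+F)=b,\quad\dv v=G&&\text{in }\Omega,\\
&(\CL-\rho k^2\omega^2)\eta=0&&\text{in }\Omega_s,\\
&v=ik\omega\eta,\quad(T(v,q)+F)n=\Sigma(\eta)n+h&&\text{on }\Gamma,\\
&\eta=0&&\text{on }\Gamma_0 .
\end{aligned}\right.\end{equation}
In this subsection the data are independent of $t$ and satisfy the support conditions of $\CY^\ell$. We assume that
$$|Y|:=\|F\|_{H^2}+\|b\|_{H^1}+\|G\|_{H^2}+\|h\|_{H^{3/2}(\Gamma)}<\infty .$$

We need two preliminary constructions. The first is a right inverse of the divergence with no condition on the mean value. Given $\theta\in L^2(\Omega')$, extended by zero, put $c_\theta=(4\pi)^{-1}\int\theta$. The function $\theta+c_\theta\Delta(\chi/|x|)$ is supported in $\overline{\Omega'}$ and has mean zero. By Bogovski\u{\i}'s theorem \cite[Ch.~III]{G}, it equals $\dv\varphi'$ with $\varphi'\in H^1_0(\Omega')$. Then
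\begin{equation}\label{bog}
\CB\theta:=\varphi'-c_\theta\nabla(\chi/|x|)\in H^1_0(\Omega),\qquad\dv\CB\theta=\theta,\qquad\|\CB\theta\|_{H^1}+\|\varphi'\|_{H^1}\le C\|\theta\|_2 .
\end{equation}
The same construction works with any larger radius.

The second is a cut-off. A solution of \eqref{res} satisfies, in $\BR^3$,
\begin{equation}\label{cut}\begin{gathered}
(ik\omega-\mu\Delta)(\chi v)+\nabla(\chi q)=\dv(\chi F)+b_1,\qquad\dv(\chi v)=v\cdot\nabla\chi,\\
b_1=\chi b-F\nabla\chi-2\mu\nabla v\nabla\chi-\mu v\Delta\chi+q\nabla\chi .
\end{gathered}\end{equation}
The function $b_1$ is supported in $\overline{B_{2R}}$.

\begin{lem}\label{lem:k}
Let $k\ne0$. Problem \eqref{res} has a unique solution with $v\in H^3(\Omega)$, $q\in L^6(\Omega)$, $\nabla q\in H^1(\Omega)$ and $\eta\in H^3(\Omega_s)$. These norms are bounded by $C_k|Y|$.
\end{lem}

\begin{proof}
Let $\varphi\in H^1(\Omega)$ have a divergence of bounded support. A solution in the stated class satisfies
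\begin{multline}\label{weak}
ik\omega(v,\varphi)+\frac\mu2(D(v),D(\varphi))+\frac1{ik\omega}\langle\Lambda_kv,\varphi\rangle-(q,\dv\varphi)\\
=(b,\varphi)-(F,\nabla\varphi)-(h,\varphi)_\Gamma .
\end{multline}
No term arises at infinity. Indeed, a cut-off at radius $L$ has gradient bounded in $L^3$, so the pressure contributes at most $C\|q\|_6\|\varphi\|_{L^2(|x|>L)}$.

Let $\mathfrak b(v,\varphi)$ be the sum of the first three terms in \eqref{weak}. By Lemma \ref{lem:solid} and \eqref{korn},
$$\operatorname{Re}\mathfrak b(v,v)\ge c\|\nabla v\|_2^2,\qquad|\operatorname{Im}\mathfrak b(v,v)|\ge|k|\omega\|v\|_2^2-C_k\|\nabla v\|_2^2 .$$
Hence $|\mathfrak b(v,v)|\ge c_k\|v\|_{H^1}^2$, which proves uniqueness. The Lax--Milgram lemma gives $v\in H^1(\Omega)$, with $v-\CB G$ solenoidal, that satisfies \eqref{weak} for all solenoidal $\varphi\in H^1(\Omega)$. For general $\varphi$ as above, the residual depends only on $\dv\varphi$. By \eqref{bog} it defines $q\in L^2_{\rm loc}(\overline\Omega)$ for which \eqref{weak} holds. We obtain $\eta$ from Lemma \ref{lem:solid}.

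For the regularity near $\Gamma$, put $z=ik\omega\eta$. The fields $v$ and $z$ have the same trace on $\Gamma$. Together with $q$ they solve a transmission problem with smooth coefficients and principal form
$$\frac\mu2(D(v),D(\varphi))+\frac1{ik\omega}a(z,\psi),\qquad\varphi=\psi\text{ on }\Gamma .$$
After multiplication by $1+i\operatorname{sgn}k$, its real part on the diagonal is $\frac\mu2\|D(v)\|_2^2+|k\omega|^{-1}a(z,z)$. It is therefore coercive up to lower order terms. The pressure is controlled by test functions vanishing on $\Gamma$, and tangential difference quotients preserve the equality of the traces. So the difference quotient method applies as for the Stokes system. One application gives $v|_\Gamma\in H^{3/2}$, and a second gives $v|_\Gamma\in H^{5/2}$. After each, we use the regularity theory of the Dirichlet problems for the Stokes and Lam\'e systems \cite{ADN}. This gives $(v,q,\eta)\in H^3\times H^2\times H^3$ on bounded sets.

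The Fourier transform, applied to \eqref{cut}, now yields $v\in H^3(\Omega)$ and $\nabla q\in H^1(\Omega)$. Thus $q-q_\infty\in L^6$ for some constant $q_\infty$. Take $\varphi=\nabla(\chi/|x|)$. Identity \eqref{weak} holds with $q$ by construction, and with $q-q_\infty$ by integration by parts. Since $\int\dv\varphi=-4\pi$, we conclude that $q_\infty=0$. Each step comes with the corresponding bound.
\end{proof}

\begin{lem}\label{lem:unif}
The solution in Lemma \ref{lem:k} satisfies, with $C$ independent of $k\neq0$,
\begin{gather}
\|q\|_{L^2(\Omega')}\le C\bigl(|k|\|\nabla v\|_2+\|F\|_2+\|b\|_2\bigr),\label{res:a}\\
\|v\|_2\le C\bigl(\|\nabla v\|_2+\|F\|_{L^2(|x|>R)}+|k|^{-1}\|q\|_{L^2(\Omega')}+|k|^{-1}\|b\|_2\bigr),\label{res:b}\\
\|\nabla v\|_{H^2}+\|\nabla q\|_{H^1}+\|\eta\|_{H^3}\le C\bigl(|Y|+|k|^7\|\nabla v\|_2+|k|\|v\|_2+\|q\|_{L^2(\Omega')}\bigr).\label{res:c}
\end{gather}
\end{lem}

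\begin{proof}
Take $\varphi=\CB(q|_{\Omega'})$ in \eqref{weak}. The terms on $\Gamma$ vanish. Since $v\in L^2$ and $\dv v=0$ on the support of $\chi$, we have $(v,\nabla(\chi/|x|))=0$. Therefore
$$|(v,\varphi)|=|(v,\varphi')|\le C\|\nabla v\|_2\|q\|_{L^2(\Omega')},$$
and \eqref{res:a} follows.

Let $P$ be the Helmholtz projection of $\BR^3$. By \eqref{cut},
$$\chi v=(ik\omega-\mu\Delta)^{-1}P\bigl(\dv(\chi F)+b_1\bigr)+\nabla\Delta^{-1}(v\cdot\nabla\chi).$$
On $L^2$, the operators $(ik\omega-\mu\Delta)^{-1}$ and $(ik\omega-\mu\Delta)^{-1}\dv$ have norms at most $C/|k|$ and $C$, respectively. The last term is bounded in $L^2$ by $C\|v\cdot\nabla\chi\|_{6/5}$. Together with \eqref{korn}, this proves \eqref{res:b}.

For \eqref{res:c} we first consider high frequencies. The local estimates for the Stokes system with traction data \cite{ADN}, combined with the whole-space estimate for $\chi v$, give
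\begin{align*}
\|\nabla v\|_{H^2}+\|\nabla q\|_{H^1}\le C\bigl(&\|\dv T(v,q)\|_{H^1}+\|G\|_{H^2}+\|T(v,q)n\|_{H^{3/2}(\Gamma)}\\
&+\|\nabla v\|_2+\|q\|_{L^2(\Omega')}\bigr).
\end{align*}
By \eqref{res}, the right side is at most $C(|Y|+|k|\|v\|_{H^1}+\|\eta\|_{H^3}+\|q\|_{L^2(\Omega')})$. Lemma \ref{lem:solid} with $\zeta=v/(ik\omega)$ gives
$$\|\eta\|_{H^3}\le C|k|^7\|\nabla v\|_2+C|k|^{-1}\|\nabla v\|_{H^2}.$$
For $|k|\ge k_0$ with $k_0$ large, the last term can be absorbed. For the finitely many remaining $k$, estimate \eqref{res:c} is contained in Lemma \ref{lem:k}.
\end{proof}

We turn to the stationary problem.

\begin{lem}\label{lem:0}
Let $k=0$ and $F\in L^{3/2,\infty}(\Omega)$. Problem \eqref{res} has a unique solution with $q\in L^6(\Omega)$ and
$$\|v\|_{L^{3,\infty}}+\|\nabla v\|_{H^2}+\|\nabla q\|_{H^1}+\|\eta\|_{H^3}\le C\bigl(|Y|+\|F\|_{L^{3/2,\infty}}\bigr).$$
\end{lem}

\begin{proof}
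The kinematic condition now reads $v=0$ on $\Gamma$, so the problem decouples. The exterior Dirichlet problem for the Stokes system has a solution with $v\in L^6$ and $\nabla v,q\in L^2$. The velocity is unique in this class \cite[Ch.~V]{G}, and the condition $q\in L^6$ fixes the constant in the pressure. Elliptic regularity gives $\|\nabla v\|_{H^2}+\|q\|_{H^2}\le C|Y|$. The displacement then solves $\CL\eta=0$ with $\eta=0$ on $\Gamma_0$ and with a given traction in $H^{3/2}(\Gamma)$. The form $a$ is coercive, and $\Gamma$ and $\Gamma_0$ are disjoint closed surfaces. So $\eta$ exists, is unique, and satisfies $\|\eta\|_{H^3}\le C|Y|$.

Let $\mathcal E$ be the Stokes fundamental tensor. By \eqref{cut} and uniqueness in $L^6(\BR^3)$,
$$\chi v=\nabla\mathcal E*(\chi F)+\mathcal E*b_1+\nabla\Delta^{-1}(v\cdot\nabla\chi).$$
The three kernels are $O(|x|^{-2})$, $O(|x|^{-1})$ and $O(|x|^{-2})$. The inclusions $L^{3/2,\infty}*L^{3/2,\infty}\subset L^{3,\infty}$ and $L^{3,\infty}*L^1\subset L^{3,\infty}$ give the remaining bound.
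\end{proof}

\subsection{On the problem with variable coefficients}

Set
\begin{equation}\label{B}
BU=\bigl(-q(A-I),\ -(J-1)\pd_tv,\ -(A-I):\nabla v,\ 0\bigr).
\end{equation}
Then \eqref{lin} is the problem with constant coefficients and data $Y+BU$. All components of $BU$ vanish outside $B_R$. By \eqref{prod} and $H^2\cdot H^1\subset H^1$,
\begin{equation}\label{Best}
\|BU\|_{\CY^{\ell-1}}\le C\bigl(\|A-I\|_{\CA^\ell}+\|J-1\|_{\CA^\ell}\bigr)\|U\|_\ell\qquad(\ell=17,18).
\end{equation}
This estimate loses one time derivative, which the next lemma recovers. We say that $U=\Pi_KU\in\CX^{18}$ solves the \emph{truncated problem} with data $Y$ if it solves the problem with constant coefficients and data $\Pi_K(Y+BU)$.

\begin{lem}\label{lem:apriori}
If $\delta$ is small, every solution of the truncated problem satisfies $\|U\|_\ell\le C\|Y\|_{\CY^\ell}$ for $\ell=17,18$. Both $\delta$ and $C$ are independent of $K$.
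\end{lem}

\begin{proof}
Put $N=\|U\|_\ell$ and $Z=\|Y\|_{\CY^\ell}+\delta N$. By \eqref{Best}, the data $Y'=\Pi_K(Y+BU)$ satisfy $\|Y'\|_{\CY^{\ell-1}}\le CZ$. Lemma \ref{lem:0} gives at once
\begin{equation}\label{step1}
\|U_S\|_\ell\le CZ .
\end{equation}

We next estimate $w=\pd_t^\ell v$. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ in space and time. Test the momentum equation with $(-1)^\ell\pd_t^{2\ell}v$. This function is oscillatory and is unchanged by $\Pi_K$, so the projection can be dropped. The terms at infinity vanish as in \eqref{weak}. On $\Gamma$ the test function equals $\psi=(-1)^\ell\pd_t^{2\ell+1}\eta$. Hence the body contributes
$$\int_\BT(\Sigma(\eta)n,\psi)_\Gamma\,dt=\int_\BT\bigl\{\rho(\pd_t^2\eta,\psi)_{\Omega_s}+a(\eta,\psi)\bigr\}\,dt=0,$$
because both forms are symmetric and the total number of time derivatives is odd. What remains is
\begin{equation}\label{energy}\begin{aligned}
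\frac\mu2\|D(w)\|^2={}&\langle\pd_t^\ell b,w\rangle-\langle\pd_t^\ell F,\nabla w\rangle-\langle\pd_t^\ell h,w\rangle_\Gamma\\
&-\langle\pd_t^\ell(J\pd_tv),w\rangle+\langle\pd_t^\ell(qA),\nabla w\rangle .
\end{aligned}\end{equation}
The first three terms on the right are bounded by $C\|Y\|_{\CY^\ell}N$.

For the fourth term, write
$$\langle\pd_t^\ell(J\pd_tv),w\rangle=-\tfrac12\langle(\pd_tJ)w,w\rangle+\langle[\pd_t^\ell,J]\pd_tv,w\rangle .$$
The commutator is a sum of terms $\pd_t^iJ\,\pd_t^jv$ with $1\le i,j\le\ell$ and $i+j=\ell+1\le19$. By \eqref{prod}, the fourth term is bounded by $C\delta N^2$.

The last term in \eqref{energy} involves only $\Omega'$, since $\dv w=0$ outside $B_R$. It equals
$$\langle[\pd_t^\ell,A]q,\nabla w\rangle+\langle\pd_t^\ell q,A:\nabla w\rangle .$$
The commutator contains at most $\ell-1$ derivatives of $q$, so the first summand is bounded by $C\delta N^2$. In the second we use $q=\Pi_Kq$ and $\Pi_K(A:\nabla v)=\Pi_KG$, and then integrate by parts in $t$:
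\begin{align*}
\langle\pd_t^\ell q,A:\nabla w\rangle&=\bigl\langle\pd_t^\ell q,\ \pd_t^\ell G-[\pd_t^\ell,A]:\nabla v\bigr\rangle\\
&=-\bigl\langle\pd_t^{\ell-1}q,\ \pd_t^{\ell+1}G-\pd_t([\pd_t^\ell,A]:\nabla v)\bigr\rangle .
\end{align*}
Here $\pd_t([\pd_t^\ell,A]:\nabla v)$ is a sum of terms $\pd_t^iA:\nabla\pd_t^jv$ with $i\ge1$, $j\le\ell$ and $i+j=\ell+1\le19$. By \eqref{prod} and \eqref{delta}, its norm is at most $C\delta N$. Thus the right side of \eqref{energy} is at most $CZN$, and \eqref{korn} gives
\begin{equation}\label{step2}
\|\nabla v_\perp\|_{H^\ell(L^2)}\le C(ZN)^{1/2}.
\end{equation}

Now apply Lemma \ref{lem:unif} to each mode $0<|k|\le K$, with data $Y'_k$, and use Parseval's identity. Put $W=Z+(ZN)^{1/2}$. Estimate \eqref{res:a} with weight $|k|^{\ell-1}$ gives
$$\|q_\perp\|_{H^{\ell-1}(L^2(\Omega'))}\le CW .$$
Outside $B_R$, the first component of $Y'$ is $\Pi_KF$, which has $\ell$ time derivatives. So \eqref{res:b} with weight $|k|^\ell$ gives
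$$\|v_\perp\|_{H^\ell(L^2)}\le CW .$$
Finally, $10+7\le\ell$, so \eqref{res:c} with weight $|k|^{10}$ gives
$$\|\nabla v_\perp\|_{H^{10}(H^2)}+\|\nabla q_\perp\|_{H^{10}(H^1)}+\|\eta_\perp\|_{H^{10}(H^3)}\le CW .$$
Together with \eqref{step1} and \eqref{step2}, this shows $N\le C(Z+(ZN)^{1/2})$. Hence $N\le CZ=C\|Y\|_{\CY^\ell}+C\delta N$, and the lemma follows for small $\delta$.
\end{proof}

{\bf Proof of Theorem \ref{thm:lin}.} Fix $K$. Lemmas \ref{lem:k} and \ref{lem:0} provide a bounded solution operator $\CS_K:\Pi_K\CY^{18}\to\Pi_K\CX^{18}$ for the problem with constant coefficients. On trigonometric polynomials of degree at most $K$, all Sobolev norms in time are equivalent. So
$$M_\tau=I-\tau\Pi_KB\CS_K,\qquad0\le\tau\le1,$$
is bounded on $\Pi_K\CY^{18}$.

If $M_\tau Y'=Y''$, then $\CS_KY'$ solves the truncated problem with data $Y''$ and coefficients $I+\tau(A-I)$ and $1+\tau(J-1)$. These coefficients satisfy \eqref{delta}. Lemma \ref{lem:apriori} therefore gives $\|Y'\|_{\CY^{18}}\le C_K\|Y''\|_{\CY^{18}}$, uniformly in $\tau$. By the method of continuity, $M_1$ is invertible.

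Thus $U_K=\CS_KM_1^{-1}\Pi_KY$ solves the truncated problem, and $\|U_K\|_{18}\le C\|Y\|_{\CY^{18}}$ uniformly in $K$. A subsequence converges weakly in the Hilbert components of the norm and weakly-$*$ in $L^{3,\infty}$. Testing with trigonometric polynomials shows that the limit solves \eqref{lin}. This proves the existence and the estimate in (1).

For (2), note that $\Pi_KU$ solves the truncated problem with data $Y+B(U-\Pi_KU)$. By Lemma \ref{lem:apriori} and \eqref{Best},
$$\|\Pi_KU\|_{17}\le C\|Y\|_{\CY^{17}}+C\|U-\Pi_KU\|_{18}.$$
The last term involves only oscillatory parts and tends to zero as $K\to\infty$. This proves (2), and with it the uniqueness in (1). \qed

\section{Proofs of main results}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:fixed}}

Let $\CI_\epsilon=\{U\in\CX^{18}\mid\|U\|_{18}\le\epsilon\}$, with the distance given by $\|\cdot\|_{17}$. This space is complete, by the weak compactness used above. Let $U,U_1,U_2\in\CI_\epsilon$ with $\epsilon$ small.

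The functions $A-I$, $J-1$ and $J^{-1}-1$ are power series in $\nabla\xi$ without constant term. By \eqref{xi} and the algebra property,
\begin{equation}\label{coef}
\|(A-I,J-1)\|_{\CA^{19}}\le C\|U\|_{18},\qquad\|(A_1-A_2,J_1-J_2)\|_{\CA^{18}}\le C\|U_1-U_2\|_{17}.
\end{equation}
The same bounds hold for $J^{-1}-1$. In particular, \eqref{delta} holds for small $\epsilon$. We claim that
\begin{equation}\label{nl}\begin{aligned}
\|Y(U)\|_{\CY^{18}}&\le C(\vartheta+\|U\|_{18}^2),\\
\|Y(U_1)-Y(U_2)\|_{\CY^{17}}&\le C(\vartheta+\epsilon)\|U_1-U_2\|_{17}.
\end{aligned}\end{equation}

Apart from $\chi v\otimes v$ and $Jf\circ X$, every term in \eqref{Fb} is supported in $\overline{B_{2R}}$ and is at least quadratic. Its factors are $v|_{\Omega'}$, $\nabla v$, $\nabla\xi$ and $\pd_t\xi$, whose norms in $\CA^\ell$ are bounded by $C\|U\|_\ell$. For these terms, \eqref{nl} follows from the algebra property. The bounded support supplies the $L^{3/2,\infty}$ bound.

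Consider $\chi v\otimes v$. We have $v_\perp\in\CA^\ell$. Also $v_S\in L^{3,\infty}\cap L^\infty\subset L^4$ and $\nabla v_S\in H^2$. Hence $v_S$ is a multiplier on $\CA^\ell$, and $v_S\otimes v_S\in H^2$. Moreover, $(v\otimes v)_S=v_S\otimes v_S+(v_\perp\otimes v_\perp)_S$, so
$$\|(v\otimes v)_S\|_{L^{3/2,\infty}}\le C\|v_S\|_{L^{3,\infty}}^2+C\|v_\perp\|_{L^2(L^3)}^2\le C\|U\|_\ell^2 .$$
These estimates are bilinear, so they apply to differences as well.

For the force, let $\tilde f\in C^{18}$ vanish for $|x|\ge R$. Each term of $\pd_t^j(\tilde f\circ X)$ with $j\le18$ has at most one factor $\pd_t^i\xi$ with $i\ge10$, and all its other factors are bounded. The $H^{10}(H^2)$ norm is controlled by $\|\xi\|_{H^{11}(H^3)}$. Thus $\|\tilde f\circ X\|_{\CA^{18}}\le C\|\tilde f\|_{C^{18}}$. We apply this to $f$, and to $\nabla f$ in the identity
$$f\circ X_1-f\circ X_2=\int_0^1(\nabla f)\circ(X_2+\tau(X_1-X_2))\,d\tau\ (\xi_1-\xi_2).$$
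With \eqref{etag}, this completes the proof of \eqref{nl}.

Let $\Phi(U)$ be the solution of \eqref{lin} with the coefficients determined by $U$ and with data $Y(U)$. Theorem \ref{thm:lin}\,(1) gives
\begin{equation}\label{self}
\|\Phi(U)\|_{18}\le C_1(\vartheta+\|U\|_{18}^2).
\end{equation}
If $C_1\epsilon\le1/2$ and $C_1\epsilon_0\le\epsilon/2$, then $\Phi$ maps $\CI_\epsilon$ into itself.

Let $B_i$ be the operator \eqref{B} for the coefficients of $U_i$. The difference $\Phi(U_1)-\Phi(U_2)$ belongs to $\CX^{18}$. It solves \eqref{lin} with the coefficients of $U_1$ and the data
$$Y(U_1)-Y(U_2)+(B_1-B_2)\Phi(U_2).$$
The operator $B$ depends linearly on $(A-I,J-1)$. So \eqref{Best} with $\ell=18$ and \eqref{coef} bound the last term in $\CY^{17}$ by $C\epsilon\|U_1-U_2\|_{17}$. Theorem \ref{thm:lin}\,(2) and \eqref{nl} now give
$$\|\Phi(U_1)-\Phi(U_2)\|_{17}\le C(\vartheta+\epsilon)\|U_1-U_2\|_{17}.$$
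For small $\epsilon$ and $\epsilon_0$, the map $\Phi$ is a contraction. Its unique fixed point is the required solution, and \eqref{self} gives $\|U\|_{18}\le2C_1\vartheta$. \qed

\subsection{Proof of Theorem \ref{thm:2}}

We construct elastic waves that travel along the inclusion and vanish near the liquid. Use cylindrical coordinates $(r,\phi,x_3)$. Let $\Theta_l$ be the first Dirichlet eigenfunction of $-\Delta$ in $B_1$ among functions of the form $\theta(r,x_3)e^{il\phi}$. Normalize it in $L^2$, and let $\sigma_l^2$ be its eigenvalue. Since $r<1$, we have $\sigma_l\ge l$. Trial functions supported near $r=1$ show that $\sigma_l/l\to1$.

Put $d=\frac1{10}\max(0.95-r,0)$, and let $\nabla'$ be the gradient in $(r,x_3)$. Testing the eigenvalue equation with $e^{2ld}\Theta_l$ gives
$$\int_{B_1}|\nabla'(e^{ld}\Theta_l)|^2+\int_{B_1}\Bigl(\frac{l^2}{r^2}-\sigma_l^2-l^2|\nabla d|^2\Bigr)e^{2ld}|\Theta_l|^2=0 .$$
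For large $l$, the bracket is at least $0.04\,l^2$ where $r<0.95$. Elsewhere $d=0$ and the bracket is at least $-\sigma_l^2$. Hence $\|\Theta_l\|_{L^2(B_1\cap\{r<0.9\})}\le Ce^{-l/200}$. By elliptic regularity, for some $c\in(0,1)$,
\begin{equation}\label{agmon}
\|\Theta_l\|_{H^2(B_1\cap\{r<0.88\})}\le Ce^{-cl}.
\end{equation}

The field $x\times\nabla\Theta_l$ is solenoidal, vanishes on $\pd B_1$, and is an eigenfunction of $-\Delta$ with eigenvalue $\sigma_l^2$. Its third component is $il\Theta_l$. Choose a smooth function $\beta(r)$ equal to $0$ for $r\le0.82$ and to $1$ for $r\ge0.86$. Set
$$\psi_l=\beta\,x\times\nabla\Theta_l\ \text{ in }\CO,\qquad\psi_l=0\ \text{ in }\Omega_s\setminus\CO .$$
By \eqref{ring}, $\psi_l$ is smooth on $\overline{\Omega_s}$ and vanishes on $\Gamma_0$ and near $\Gamma$. Each of its Sobolev norms grows at most polynomially in $l$. Define $\gamma_l>0$ by $\rho\gamma_l^2=\mu_s\sigma_l^2+\kappa$. For large $l$, estimate \eqref{agmon} gives
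\begin{equation}\label{quasi}
\|\psi_l\|_{L^2}\ge1,\qquad\|(\CL-\rho\gamma_l^2)\psi_l\|_{L^2}\le Ce^{-cl}.
\end{equation}

Consider the set
$$\mathcal G=\bigcap_{L\ge1}\ \bigcup_{l\ge L}\ \bigcup_{k\ge1}\bigl\{\omega>0\mid|k\omega-\gamma_l|<e^{-l}\bigr\}.$$
For each $L$ the union is open. It is dense because it contains every $\gamma_l/k$ with $l\ge L$, and $\gamma_l\to\infty$. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$ set.

Let $\omega\in\mathcal G$. Choose strictly increasing sequences $l_j$ and $k_j$ with $|k_j\omega-\gamma_{l_j}|<e^{-l_j}$. Then $k_j\le Cl_j$, so
$$g_0=\sum_je^{-\sqrt{l_j}}\operatorname{Re}\bigl(e^{ik_j\omega t}\psi_{l_j}\bigr)$$
belongs to $C^\infty(\overline{\Omega_s}\times\BT)$.

Suppose that \eqref{fsi} with $g=\epsilon g_0$ has a periodic solution with $\eta\in L^2(H^1(\Omega_s))$. Test the $k_j$-th Fourier coefficient of the equation for the body with $\psi_{l_j}$. There are no boundary terms, since $\eta$ and $\psi_{l_j}$ vanish on $\Gamma_0$ and $\psi_{l_j}$ vanishes near $\Gamma$. Thus
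$$\frac\epsilon2e^{-\sqrt{l_j}}\|\psi_{l_j}\|_{L^2}^2=\bigl(\eta_{k_j},(\CL-\rho k_j^2\omega^2)\psi_{l_j}\bigr)_{\Omega_s}.$$
By \eqref{quasi} and the choice of $k_j$, this implies
$$|\epsilon|e^{-\sqrt{l_j}}\le Ce^{-cl_j}\|\eta\|_{L^2(L^2)}$$
for all large $j$. Letting $j\to\infty$ gives $\epsilon=0$, a contradiction. \qed

\end{document}
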